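\documentclass[11pt, letterpaper]{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jap}[1]{\langle#1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Nonexistence of breathers for ZK equations]{Nonexistence of exponentially localized breathers\\ for the modified and generalized Zakharov-Kuznetsov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
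We study the 2d modified Zakharov-Kuznetsov (mZK) equation and, more generally, the Zakharov-Kuznetsov equation with any polynomial nonlinearity in any dimension $d\ge2$. We prove that a solution which stays exponentially localized in a uniformly moving frame is a solitary wave. Nothing is assumed about its size, its symmetries, its dependence on time or the velocity of the frame. In particular, unlike the modified KdV equation, these equations have no exponentially localized breathers. The main case is that of velocities inside the radiation cone. It is treated with decay rates that depend subadditively on the frequency.
\end{abstract}

\maketitle

\section{Introduction}

We consider the equation
\begin{equation}\label{gzk}
v_t+\partial_{x_1}\big(\Delta v+f(v)\big)=0,\qquad t\in\R,\quad X=(x_1,\dots,x_d)\in\R^d,\quad d\ge2,
\end{equation}
where $v$ is real-valued and $f$ is a real polynomial with $f(0)=f'(0)=0$. The choice $f(v)=v^2$ gives the Zakharov-Kuznetsov (ZK) equation. Our model case is the two-dimensional modified equation (mZK),
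\begin{equation}\label{mzk}
v_t+\partial_{x_1}\big(\Delta v+\sigma v^3\big)=0,\qquad X\in\R^2,
\end{equation}
which is focusing for $\sigma=1$ and defocusing for $\sigma=-1$.

The Cauchy problem for \eqref{mzk} is locally well-posed in $H^s(\R^2)$ for $s\ge\frac14$ by Kinoshita \cite{Kin}, after earlier work of Linares and Pastor \cite{LP} and Ribaud and Vento \cite{RV}. Finite energy solutions conserve
$$
\mathcal M[v]=\int v^2,\qquad \mathcal H[v]=\frac12\int|\nabla v|^2-\frac\sigma4\int v^4 .
$$
Let $\varphi$ be the positive radial solution of $\Delta\varphi-\varphi+\varphi^3=0$ in $\R^2$. By the sharp Gagliardo-Nirenberg inequality \cite{Wei}, $H^1$ solutions are global and bounded in $H^1$ when
\begin{equation}\label{sub}
\sigma=-1,\qquad\text{or}\qquad \sigma=1\ \text{ and }\ \norm{v(0)}_{L^2}<\norm{\varphi}_{L^2}.
\end{equation}
Bhattacharya, Farah and Roudenko \cite{BFR} showed that \eqref{sub} also gives global solutions in $H^s$ for $s>\frac34$. Small data in a critical anisotropic space scatter, by Correia and Kinoshita \cite{CK}. For large data below the ground state, dispersion was conjectured by Klein, Roudenko and Stoilov \cite{KRS}.

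Any description of large solutions for large times has to begin with those that do not disperse. The known examples are the solitary waves
\begin{equation}\label{sol}
v(t,X)=\phi(x_1-ct,x_2,\dots,x_d),\qquad \Delta\phi-c\phi+f(\phi)=0,\qquad c>0 .
\end{equation}
In dimension one there are others. The focusing modified KdV equation has exponentially localized \emph{breathers}, that is, solutions which are periodic in time up to a translation and are not traveling waves. They exist with every real velocity, see \cite{AM}. It is expected that no other KdV or ZK equation with a power nonlinearity has breathers.

In this direction, Faya, Figueroa, Mu\~noz and Poblete \cite{FFMP} excluded ZK breathers of a special, quasimonochromatic, form. Mu\~noz and Ponce \cite{MP} and M\'endez, Mu\~noz, Poblete and Pozo \cite{MMPP} used virial identities to obtain local decay in certain regions, for KdV type equations and for ZK respectively. Liouville theorems in the spirit of Martel and Merle \cite{MM} were proved for ZK by C\^ote, Mu\~noz, Pilod and Simpson \cite{CMPS} and for mZK by Farah, Holmer, Roudenko and Yang \cite{FHRY}. They concern solutions close to the ground state.

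Our main result holds for solutions of any size and any velocity.

\begin{thm}\label{thm:main}
Let $d\ge2$, $V\in\R^d$ and $\delta>0$. Let $v$ solve \eqref{gzk} on $\R\times\R^d$ in the sense of distributions, and assume that
\begin{equation}\label{loc}
|v(t,X)|\le Ce^{-\delta|X-Vt|}.
\end{equation}
Then either $v\equiv0$, or $V=(c,0,\dots,0)$ with $c>0$ and $v$ is a solitary wave \eqref{sol}.
\end{thm}

The theorem applies to solutions with periodic, quasi-periodic or arbitrary time dependence in the moving frame. The periodic case reads as follows.

\begin{cor}\label{cor:breather}
Let $v$ solve \eqref{gzk} with $v(t+T,X)=v(t,X-X_0)$ for some $T>0$ and $X_0\in\R^d$. If $|v(t,X)|\le Ce^{-\delta|X|}$ for $0\le t\le T$, then $v$ is zero or a solitary wave.
\end{cor}

The group velocities of linear waves fill the \emph{radiation cone}
$$
\mathcal C=\{V=(V_1,V_\perp):\ V_1+\sqrt3\,|V_\perp|\le0\}.
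$$
For mZK we record two consequences. The second one says that the decay in \eqref{loc} is automatic outside $\mathcal C$.

\begin{cor}\label{cor:mzk}
Let $v$ be a nonzero global $H^1$ solution of \eqref{mzk}, and let $V\in\R^2$.
\begin{enumerate}
\item If \eqref{sub} holds, then there are no $C,\delta>0$ for which \eqref{loc} holds for all $t\ge0$.
\item If $V\notin\mathcal C$ and $\{v(t,\cdot+Vt):t\in\R\}$ is precompact in $H^1$, then $v$ is a solitary wave.
\end{enumerate}
\end{cor}

We work with the symmetrized equation of Gr\"unrock and Herr \cite{GH}, written in the moving frame. Let $z=(x,y,z')\in\R\times\R\times\R^{d-2}$, let $\partial=\partial_x+\partial_y$, and let $\Delta'$ be the Laplacian in $z'$. The change of variables in Section \ref{S:sym} turns \eqref{gzk} into
\begin{equation}\label{szk}
Lu+\partial f(u)=0,\qquad L=\partial_t+\partial_x^3+\partial_y^3+\partial\Delta'-\alpha\partial_x-\beta\partial_y,
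\end{equation}
with $\alpha=V_1+\sqrt3|V_\perp|$ and $\beta=V_1-\sqrt3|V_\perp|$.

\begin{thm}\label{thm:sym}
Let $\alpha\ge\beta$, and let $u$ solve \eqref{szk} on $\R\times\R^d$ with $|u(t,z)|\le Ce^{-\delta|z|}$. If $\alpha=\beta>0$, then $u_t\equiv0$. In all other cases $u\equiv0$.
\end{thm}

\begin{rem}
The two theorems are equivalent. Indeed, $\alpha=\beta>0$ means that $V=(c,0,\dots,0)$ with $c>0$. In that case $u_t\equiv0$ gives $\partial_{x_1}(\Delta\phi-c\phi+f(\phi))=0$ for the profile $\phi$ of $v$, and $\phi$ decays.
\end{rem}

The proof shows that $u$, or $u_t$, decays faster than any exponential, and concludes with a Carleman estimate. The Fourier transform of $u$ is holomorphic near $\R^d$. Its first singularities lie on the complex level sets of the dispersion relation, and they propagate along these sets. When $d\ge2$ this allows us to carry a singularity to a place where there is none. Continuation along a complex dispersion variety was used by Kuchment and Vainberg \cite{KV} to exclude embedded eigenvalues. The link between complex zeros of a symbol and decay rates was studied by Herbst and Skibsted \cite{HS}.

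Outside the interior of $\mathcal C$ this idea can be carried out in tube domains. Inside $\mathcal C$ tubes do not suffice. A slowly decaying modulated wave corresponds to a piece of a level set that is close to $\R^d$, but is joined to the real zeros of the symbol only through points far from $\R^d$. Such a wave can radiate only at an exponentially small rate, as in the problem of Segur and Kruskal \cite{SK}. The new step is to let the decay rate of $u$ depend on the frequency. We find a rate function which follows the level set along the whole connecting path and is strictly subadditive. The nonlinearity then decays strictly faster than the linear tail all along the path.

\begin{rem}
Inside $\mathcal C$ we assume exponential decay, and throughout we assume that the center of the solution moves uniformly up to a bounded error. We do not exclude solutions with algebraic tails, or solutions whose center wanders without bound. For this reason we do not prove the dispersion conjecture of \cite{KRS}.
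\end{rem}

Section \ref{S:prelim} contains the notation, a regularity lemma and the Carleman estimate. In Section \ref{S:ext} we study holomorphic extension along the level sets. Velocities with $\alpha\ge0$ are treated in Section \ref{S:out}, and velocities in the interior of the cone in Section \ref{S:in}. The theorems and corollaries are proved in Section \ref{S:proof}.

\section{Notations, symmetrization and linear estimates}\label{S:prelim}

The variable dual to $z=(x,y,z')$ is $\zeta=(\xi,\eta,\zeta')$. We put $k=(\xi,\zeta')$ and $\nu=\zeta'\cdot\zeta'$, and we also write $\zeta=(k,\eta)$. When $d=2$, the variables $z'$, $\zeta'$ and $\nu$ are read as zero. We write $\widehat w$ for the Fourier transform in $z$, with kernel $e^{-iz\cdot\zeta}$, and $\widetilde w(t,k,y)$ for the transform in $(x,z')$ only. We set $D_t=-i\partial_t$ and $\jap{\cdot}=(1+|\cdot|^2)^{1/2}$.

Given $\delta>0$, let $\cE$ be the space of smooth functions $w(t,z)$ such that every derivative of $w$ is $O(e^{-\delta|z|})$, uniformly in $t$. For $w\in\cE$ define
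$$
\cD(w)=\text{the interior of }\{m\in\R^d:\ e^{m\cdot z}w\in L^\infty(\R\times\R^d)\}.
$$
This is a convex open set containing the ball $\{|m|<\delta\}$. By interpolation, if $m\in\cD(w)$ then all derivatives of $e^{m\cdot z}w$ decay exponentially in $z$, uniformly in $t$.

Let $\cB$ be the Banach space of bounded continuous functions of $t\in\R$, and write $T_U=\{\zeta\in\C^d:\im\zeta\in U\}$. Then $\widehat w$ is a $\cB$-valued holomorphic function on the tube $T_{\cD(w)}$. The decay rates along the positive axes are
$$
\rho(w)=\sup\{\kappa:(0,\kappa,0)\in\cD(w)\},\qquad \rho_x(w)=\sup\{\kappa:(\kappa,0,0)\in\cD(w)\}.
$$

\subsection{Symmetrization details}\label{S:sym}
After an orthogonal change of $(x_2,\dots,x_d)$ we may assume that $V=(V_1,V_2,0)$ with $V_2\ge0$. Let $Z=X-Vt$ and
\begin{equation}\label{cov}
x=\tfrac12(Z_1+\sqrt3Z_2),\quad y=\tfrac12(Z_1-\sqrt3Z_2),\quad z'=(Z_3,\dots,Z_d),\quad u(t/2,z)=v(t,X).
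\end{equation}
Then $\partial_{Z_1}=\frac12\partial$, $\ \partial_{Z_1}^2+\partial_{Z_2}^2=\partial_x^2-\partial_x\partial_y+\partial_y^2$ and $V\cdot\nabla_Z=\frac12(\alpha\partial_x+\beta\partial_y)$. This gives \eqref{szk}, with $\alpha\ge\beta$. The interior of $\mathcal C$ corresponds to $\alpha<0$.

If $Lw+\partial G=0$, then
\begin{equation}\label{ode}
(D_t-P(\zeta))\widehat w=-(\xi+\eta)\widehat G,\qquad P(\zeta)=\xi^3+\eta^3+(\alpha+\nu)\xi+(\beta+\nu)\eta .
\end{equation}
Equation \eqref{szk} is invariant under the reflection $(t,z)\mapsto(-t,-z)$. Every statement proved for the positive axes therefore holds for the negative axes as well.

\begin{lemma}\label{lem:reg}
If $u$ solves \eqref{szk} and $|u|\le Ce^{-2\delta|z|}$, then $u\in\cE$.
\end{lemma}

\begin{proof}
Suppose that $u\in L^\infty_tH^s$ for some $s\ge0$, and let $G=f(u)$. Since $u$ is bounded, $G\in L^\infty_tH^s$. Also, $G$ decays exponentially. By complex interpolation, $e^{m\cdot z}G\in L^\infty_tH^{s-1/4}$ for $m=(\varepsilon,\varepsilon,0)$ and $\varepsilon>0$ small.

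For real $\zeta$ we have $\im P(\zeta+im)\ge\varepsilon|\zeta|^2-C$. So the linear flow is parabolic on $e^{m\cdot z}u$, and in time $\tau\le1$ it maps $H^{s-5/4}$ to $H^{s+1/2}$ with norm $O(\tau^{-7/8})$. Duhamel's formula on $[t-1,t]$ gives $e^{m\cdot z}u\in L^\infty_tH^{s+1/2}$. By reflection the same holds for $-m$, and hence $u\in L^\infty_tH^{s+1/2}$.

Thus all spatial derivatives of $u$ are bounded. Interpolation on unit balls shows that they are $O(e^{-\delta|z|})$. Time derivatives are then estimated from the equation.
\end{proof}

\subsection{A Carleman estimate}
Exponential weights are a standard tool in unique continuation for ZK, see \cite{CFL}. We need the following version.

\begin{lemma}\label{lem:carleman}
Let $w\in\cE$ solve $Lw+\partial(Ww)=0$, where $|W|\le Ce^{-\delta|z|}$. If $(\Lambda,\Lambda,0)\in\cD(w)$ for all $\Lambda>0$, then $w\equiv0$.
\end{lemma}

\begin{proof}
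We return to the variables $(t,Z)$ of \eqref{cov}, in which $x+y=Z_1$. Take $\theta\in C_c^\infty(\R)$ with $\theta=1$ on $[-1,1]$, and put
$$
w_T=\theta(t/T)w,\qquad R_T=T^{-1}\theta'(t/T)w.
$$
Let a check denote the Fourier transform in $(t,Z_\perp)$, with dual variables $(\tau,\omega)$, and let $D_1=-i\partial_{Z_1}$. Then
$$
Q(D_1)\check w_T=D_1(Ww_T)\check{}+i\check R_T,\qquad Q(s)=s^3+(|\omega|^2+V_1)s+V_\perp\cdot\omega-\tau .
$$
The cubic $Q$ is real and its roots sum to zero. For almost every $(\tau,\omega)$ the roots are distinct and none has imaginary part $\Lambda$. If they are all real, let $s_1,s_2$ be the largest and the smallest. Otherwise let $s_1$ be the real root and $s_2$ the root in the lower half-plane. In both cases $|s_1|+|s_2|\le2|s_1-s_2|$. Calling the third root $s_3$, we write
$$
\frac{s}{Q(s)}=\frac1{s-s_3}\cdot\frac1{s_1-s_2}\Big(\frac{s_1}{s-s_1}-\frac{s_2}{s-s_2}\Big).
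$$

The operator $(D_1+i\Lambda-s_j)^{-1}$ is a convolution with a kernel bounded by $1$. For $j=1,2$ the kernel also has $L^1$ norm at most $1/\Lambda$. Hence
$$
\norm{e^{\Lambda Z_1}\check w_T}_{L^\infty_{Z_1}}\le\frac2\Lambda\norm{e^{\Lambda Z_1}(Ww_T)\check{}\,}_{L^1_{Z_1}}+\frac1{\Lambda^2}\norm{e^{\Lambda Z_1}\check R_T}_{L^1_{Z_1}} .
$$
Let $A_T=\norm{e^{\Lambda Z_1}w_T}_{L^\infty_{Z_1}L^2_{t,Z_\perp}}$, which is finite. The inequalities of Plancherel and Minkowski give
$$
A_T\le\frac2\Lambda\norm{W}_{L^1_{Z_1}L^\infty_{t,Z_\perp}}A_T+C_\Lambda T^{-1/2}.
$$
We fix $\Lambda$ large, absorb the first term, and let $T\to\infty$.
\end{proof}

\section{Holomorphic extension along the level sets}\label{S:ext}

Let $\Sigma=\{\zeta\in\C^d:\im P(\zeta)=0\}$. It is the union of the \emph{leaves} $\{P=\lambda\}$, $\lambda\in\R$. For $\zeta\notin\Sigma$, the operator $D_t-P(\zeta)$ has an inverse on $\cB$ of norm at most $1/|\im P(\zeta)|$.

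Let $w,G\in\cE$ satisfy $Lw+\partial G=0$, and let $\Omega\subset\C^d$ be an open set on which the Fourier integral $\widehat G$ converges locally uniformly. Define
\begin{equation}\label{Phi}
\Phi(\zeta)=-(\xi+\eta)(D_t-P(\zeta))^{-1}\widehat G(\zeta),\qquad\zeta\in\Omega\setminus\Sigma .
\end{equation}
This function is holomorphic and $\cB$-valued. We call a point of $\Omega$ \emph{regular} (for $w$) if $\Phi$ extends holomorphically to a neighborhood of it. Since $\Sigma$ has empty interior, these local extensions agree on their overlaps. By \eqref{ode}, the points of $\Omega\cap T_{\cD(w)}$ are regular, and $\Phi=\widehat w$ there.

The first lemma is a form of Hartogs' extension argument.

\begin{lemma}\label{lem:leaf}
Let $\lambda\in\R$, and let $\Gamma$ be a connected subset of $\{\zeta\in\Omega:P=\lambda,\ \nabla P\ne0\}$. If one point of $\Gamma$ is regular, then all of them are.
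\end{lemma}

\begin{proof}
Near a point of $\Gamma$ we use holomorphic coordinates $(s,\omega)$, where $s=P-\lambda$ ranges over a disc and $\omega$ over a ball $B\subset\C^{d-1}$. Then $\Phi$ is holomorphic for $s\notin\R$. It suffices to show that if $(0,\omega_0)$ is regular, then so is $(0,\omega)$ for every $\omega\in B$.

Choose $r>0$ and a closed ball $B_0$ around $\omega_0$ such that $\Phi$ is holomorphic near $\{|s|\le2r\}\times B_0$. Choose balls $B_0\subset B_1\Subset B_2\Subset B$ with $\omega\in B_1$. For small $\varepsilon>0$ expand
$$
\Phi=\sum_{n\ge0}c_n(\omega)(s-i\varepsilon)^n.
$$
Cauchy's estimates give $\norm{c_n}\le C_\varepsilon(\varepsilon/2)^{-n}$ on $B_2$ and $\norm{c_n}\le Cr^{-n}$ on $B_0$. The functions $\log\norm{c_n}$ are subharmonic. By the two-constants theorem there is $\theta>0$, independent of $\varepsilon$ and $n$, such that
$$
\norm{c_n}\le C_\varepsilon\big(r^\theta(\varepsilon/2)^{1-\theta}\big)^{-n}\qquad\text{on }B_1 .
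$$
If $\varepsilon$ is small, the series therefore converges on $\{|s-i\varepsilon|<2\varepsilon\}\times B_1$. Its sum equals $\Phi$ for $\omega\in B_0$. By the identity theorem in $\omega$, it equals $\Phi$ on all of $B_1$ for each non-real $s$.
\end{proof}

The next lemma turns holomorphy into decay. As in Malgrange's division lemma, the bound does not depend on how the extension was obtained.

\begin{lemma}\label{lem:decay}
Let $w,G\in\cE$ satisfy $Lw+\partial G=0$. Let $k\in\R^{d-1}$ and $0<\varepsilon<\rho\le R$. Assume that $|\widetilde G(t,k,y)|\le Be^{-\rho y}$ for $y\ge0$, and that $\widehat w(k,\cdot)$ extends holomorphically to $\{-\delta<\im\eta<\rho\}$. Then
$$
|\widetilde w(t,k,y)|\le C\jap{k}^{-d}e^{-(\rho-\varepsilon)y},\qquad y\ge0 .
$$
The constant $C$ depends only on $\varepsilon$, $R$, $B$, on $\alpha,\beta,\delta,d$, and on finitely many $\cE$-seminorms of $w$ and $G$. The same statement holds with the roles of $x$ and $y$ exchanged.
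\end{lemma}

\begin{proof}
The identity \eqref{ode} persists under analytic continuation. Thus, for $-\delta/2\le\im\eta\le\rho-\varepsilon/4$,
$$
\norm{\widehat w(k,\eta)}_\cB\le\frac{C\jap k\jap\eta}{|\im(\eta^3+(\beta+\nu)\eta)|}.
$$
The denominator is the modulus of a cubic polynomial in $(\re\eta,\im\eta)$ whose top order part is fixed. So the mean of its logarithm over a disc of fixed radius is bounded below, uniformly in $\nu$ and in the center of the disc. The sub-mean value inequality for $\log\norm{\widehat w}_\cB$ gives
$$
\norm{\widehat w(k,\eta)}_\cB\le C\jap k\jap\eta,\qquad0\le\im\eta\le\rho-\varepsilon/2 .
$$
For real $\eta$ we have $\norm{\widehat w}_\cB\le C_A\jap k^{-A}\jap\eta^{-A}$ for every $A$. We majorize $\log\norm{\widehat w}_\cB$ by its Poisson integral in this strip and take $A$ large. This gives $\norm{\widehat w}_\cB\le C\jap k^{-d}\jap\eta^{-2}$ for $0\le\im\eta\le\rho-\varepsilon$. It remains to shift the contour in the inversion formula to $\im\eta=\rho-\varepsilon$.
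\end{proof}

Integrating in $k$, we obtain the following consequence. It has an obvious analogue for $\rho_x$.

\begin{cor}\label{cor:decay}
Suppose that $(0,\rho,0)\in\cD(G)$ and that all points $(k,\eta)$ with $k$ real and $0\le\im\eta<\rho$ are regular. Then $\rho(w)\ge\rho$.
\end{cor}

We now describe the part of a leaf that matters in Corollary \ref{cor:decay}. Let
$$
\cL_\lambda=\{(k,\eta):\ k\in\R^{d-1},\ \eta=r+i\kappa,\ \kappa>0,\ P=\lambda\}.
$$
A real cubic has at most one root in the upper half-plane, and such a root is simple. Hence $\cL_\lambda$ is a smooth graph over an open set of $k$, and $\nabla P\ne0$ on it. Its equations are
\begin{equation}\label{leafeq}
3r^2=\kappa^2-\beta-\nu,\qquad\lambda=\xi^3+(\alpha+\nu)\xi-2r(r^2+\kappa^2).
\end{equation}
On $\cL_\lambda$ we have $\partial_\eta P=-2\kappa(\kappa-3ir)$. Regarding $\kappa$ as a function of $(\xi,\nu)$, we find
\begin{equation}\label{deriv}
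\partial_\xi\kappa=\frac{3r(3\xi^2+\alpha+\nu)}{2\kappa(\kappa^2+9r^2)},\qquad
\partial_\nu\kappa=\frac{\kappa^2+3r(\xi+r)}{2\kappa(\kappa^2+9r^2)} .
\end{equation}
The next lemma reduces the geometry to the case $d=2$.

\begin{lemma}\label{lem:reduce}
Fix $\lambda\in\R$ and $\rho>0$. Let $N:\R\to\R$ be continuous, and assume that
\begin{equation}\label{adm}
N(\theta\xi)\ge N(\xi)\quad\text{for all }\theta\ge1,\quad\text{whenever }\lambda\xi>\alpha\xi^2 .
\end{equation}
Then each point of $\cL_\lambda$ with $\rho\le\kappa<N(\xi)$ is joined, by a connected subset of $\cL_\lambda\cap\{\kappa<N(\xi)\}$, to a point at which $\kappa<\rho$ or $\zeta'=0$.
\end{lemma}

\begin{proof}
Let $\kappa_0$ and $\varepsilon$ be the values of $\kappa$ and $N(\xi)-\kappa$ at the given point. By \eqref{leafeq}, the set
$$
\cL_\lambda\cap\{\rho/2\le\kappa\le\min(\kappa_0,N(\xi)-\varepsilon)\}
$$
is compact. Minimize $\kappa$ over its component containing the given point. Suppose that $\kappa>\rho/2$ and $\zeta'\ne0$ at a minimizer. Since $N$ does not depend on $\zeta'$, we must have $\partial_\nu\kappa=0$ there. By \eqref{deriv} this forces $r\xi<0$ and $|\xi|>|r|$.

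Using \eqref{leafeq} and $\alpha\ge\beta$, we obtain
$$
3\xi^2+\alpha+\nu=3(\xi^2-r^2)+\kappa^2+\alpha-\beta>0,\qquad\lambda\xi>\alpha\xi^2 .
$$
So a small increase of $|\xi|$ strictly decreases $\kappa$, by \eqref{deriv}, and does not decrease $N$, by \eqref{adm}. This contradicts minimality.
\end{proof}

\section{Velocities outside the open cone}\label{S:out}

In Sections \ref{S:out} and \ref{S:in}, $u\in\cE$ is a solution of \eqref{szk} and $p(\xi)=\xi^3+\alpha\xi$. Both $w=u$ and $w=u_t$ satisfy
\begin{equation}\label{lin}
Lw+\partial(Ww)=0,\qquad|W|\le C|u|,
\end{equation}
with $W=f(u)/u$ and $W=f'(u)$ respectively. In this section we take $G=Ww$ and $\Omega=T_{\cD(w)+\cD(u)}$. This is allowed because $\cD(G)\supset\cD(w)+\cD(u)$.

\begin{lemma}\label{lem:barrier}
Let $\alpha\ge0$ and $w\in\{u,u_t\}$. If $\rho(w)<\infty$, then $\beta>0$, $\rho(w)=\sqrt\beta$, and some point $(\xi,i\sqrt\beta,0)$ with $\xi\in\R$ is not regular for $w$.
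\end{lemma}

\begin{proof}
Let $\rho=\rho(w)$. By Corollary \ref{cor:decay}, for each $\varepsilon\in(0,\delta)$ some $\cL_\lambda$ contains a non-regular point with $\rho\le\kappa<\rho+\varepsilon$. Since $\kappa^2\ge\beta$ by \eqref{leafeq}, it follows that $\beta\le\rho^2$.

By Lemmas \ref{lem:leaf} and \ref{lem:reduce}, with $N=\rho+\varepsilon$, we may assume that $\zeta'=0$ at this point. As $\alpha\ge0$, the map $p$ is a homeomorphism of $\R$. Hence the formulas
$$
\kappa=\sqrt{3r^2+\beta},\qquad\xi=p^{-1}\big(\lambda+2r(r^2+\kappa^2)\big)
$$
define a path in $\cL_\lambda$ along which we can decrease $|r|$ and $\kappa$. By Lemma \ref{lem:leaf}, no point of this path is regular. If $\beta<\rho^2$, the path reaches $\{\kappa<\rho\}\subset T_{\cD(w)}$, which is impossible. So $\beta=\rho^2$, and at $r=0$ the path reaches the required point.
\end{proof}

\begin{propn}\label{prop:out}
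Let $\alpha\ge0$. If $\alpha=\beta>0$, then $\rho(u_t)=\infty$. Otherwise $\rho(u)=\infty$.
\end{propn}

\begin{proof}
By Lemma \ref{lem:barrier} we may assume that $0<\beta\le\alpha$, and then $\rho(u)\ge\sqrt\beta$. The set $\Sigma$ has no points with $(\eta,\zeta')$ real and $0<\im\xi<\sqrt\alpha$. So Corollary \ref{cor:decay}, applied in the variable $x$, gives $\rho_x(u)\ge\sqrt\alpha$. By reflection, $\cD(u)$ contains $(m_1,0,0)$ whenever $|m_1|<\sqrt\alpha$.

\emph{Step 1. If $\xi_0\in\R$, and if $\beta<\alpha$ or $\xi_0\ne0$, then $(\xi_0,i\sqrt\beta,0)$ is regular for $u$.}
Let $\lambda=p(\xi_0)$. We follow the leaf $\{P=\lambda\}$ with $\zeta'=0$ and $\eta=is$, letting $s$ decrease from $\sqrt\beta$ to $0$. We have to solve
\begin{equation}\label{path}
p(\xi)=\lambda-is(\beta-s^2),\qquad\text{where}\quad0\le s(\beta-s^2)\le2(\beta/3)^{3/2}.
\end{equation}
In the strip $|\im\xi|<\sqrt{\alpha/3}$ we have $p'\ne0$. On its boundary $|\im p|\ge2(\alpha/3)^{3/2}$, with equality only at the two points where $\re\xi=0$, and there $\re p=0$. Since $\beta<\alpha$ or $\lambda\ne0$, no solution of \eqref{path} lies on the boundary.

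So the root $\xi_0$ continues to a path $\xi(s)$ inside the strip. The points $(\xi(s),is,0)$ lie in $T_{\cD(u)+\cD(u)}$, and the last one lies in $T_{\cD(u)}$. Lemma \ref{lem:leaf} proves the claim. Together with Lemma \ref{lem:barrier}, this settles the case $\beta<\alpha$.

\emph{Step 2. The case $\alpha=\beta$.}
Let $\Phi$ be the function \eqref{Phi} associated with $u$. On $T_{\cD(u)+\cD(u)}\setminus\Sigma$, the function associated with $u_t$ is
$$
\partial_t\Phi=iP\Phi-i(\xi+\eta)\widehat{f(u)} .
$$
By Step 1 and Lemma \ref{lem:barrier}, it remains to show that $P\Phi$ extends holomorphically near $\zeta_0=(0,i\sqrt\beta,0)$.

Near $\zeta_0$ we use the coordinates $(P,k)$. For small real $\lambda\ne0$, the local leaf $\{P=\lambda\}$ contains $(p^{-1}(\lambda),i\sqrt\beta,0)$, so it is regular by Step 1 and Lemma \ref{lem:leaf}. Thus $\Phi$ is holomorphic near $\zeta_0$ away from $\{P=0\}$, and $\norm\Phi_\cB\le C/|\im P|$. The sub-mean value inequality for $\log\norm\Phi_\cB$, on discs of radius $|P|/2$ in the variable $P$, gives $\norm\Phi_\cB\le C/|P|$. So $P\Phi$ is bounded, and it extends by Riemann's theorem.
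\end{proof}

\section{Velocities inside the cone}\label{S:in}

\begin{propn}\label{prop:in}
If $\alpha<0$, then $\rho(u)=\infty$.
\end{propn}

We write $\alpha=-3a^2$ and $\beta=-3b^2$, so that $0<a\le b$. Throughout the section we assume, for a contradiction, that $\rho_0=\rho(u)$ is finite. We put $G=f(u)$.

\subsection{The rate function}
On $\cL_\lambda\cap\{\zeta'=0\}$, the equations \eqref{leafeq} give $\kappa^2=3(r^2-b^2)$ and
$$
E:=|\lambda-p(\xi)|-2b^3=2(|r|-b)(2|r|+b)^2 .
$$
Hence this set is the graph over $\{\xi:E>0\}$ on which $\kappa=K(E)$, for a fixed increasing homeomorphism $K$ of $[0,\infty)$. The quotient $E/\kappa^2=2(2|r|+b)^2/(3(|r|+b))$ increases with $|r|$. Therefore
\begin{equation}\label{Kdec}
K(E)/\sqrt E\quad\text{is decreasing.}
\end{equation}

Define $E_0>0$ by $K(E_0)=\rho_0$, and let
$$
\lambda_0=2a^3+2b^3+E_0,\qquad A=\lambda_0/a>4a^2 .
$$
We use the coordinates $s=\xi+a$ and $q=(\lambda-\lambda_0)/A$. Where $\lambda>p(\xi)$, we have
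\begin{equation}\label{E}
E=E_0+Aq+h(s),\qquad h(s)=s^2(3a-s).
\end{equation}
The function $h$ has a local minimum at $s=0$ and a local maximum at $s=2a$. On the leaf $q=0$, the point $s=0$ has $\kappa=\rho_0$, and to reach smaller values of $\kappa$ we must first climb to $s=2a$. We shall use a rate function which equals $\kappa$ along this climb.

For $\tau\ge0$ let $\bar h(\tau)=h(\min(\tau,2a))$. This function is nondecreasing and of class $C^{1,1}$, and
\begin{equation}\label{hbar}
0\le\bar h'\le3a^2,\qquad\bar h''\le6a,\qquad h(s)\ge\bar h(|s|)\quad\text{for }s\le2a .
\end{equation}
We define
$$
n(\tau)=K\big(E_0+\bar h(\tau)\big),\qquad N(\lambda,\xi)=n\big(|\xi+\lambda/A|\big)=n(|s+q|),\qquad N_H=\min(N,H)
$$
for $H\ge\rho_0$. These functions are bounded and uniformly continuous. Note that $N_{\rho_0}\equiv\rho_0$, and that $N_H=N$ for $H$ large.

\begin{lemma}\label{lem:subadd}
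There is $\gamma>0$ such that, for all $H\ge\rho_0$ and $Y_1,Y_2\in\R^2$,
$$
N_H(Y_1)+N_H(Y_2)\ge N_H(Y_1+Y_2)+\gamma .
$$
\end{lemma}

\begin{proof}
The function $(E_0+\bar h(\tau))/\tau^2$ is strictly decreasing. By \eqref{Kdec}, so is $n(\tau)/\tau$. Since also $n(0)=\rho_0>0$, we get $n(\tau_1)+n(\tau_2)>n(\tau_1+\tau_2)$ for all $\tau_1,\tau_2\ge0$. As $n$ is constant on $[2a,\infty)$, the difference is bounded below by some $\gamma\in(0,\rho_0]$.

Since $n$ is nondecreasing and $\xi+\lambda/A$ is linear, this proves the inequality when $N(Y_1),N(Y_2)\le H$. Otherwise the left side is at least $H+\rho_0$.
\end{proof}

\begin{lemma}\label{lem:paths}
There is $\rho_1\in(\rho_0,\rho_0+\gamma/2]$ with the following properties. Let $\zeta\in\cL_\lambda$ be a point with $\kappa\ge\rho_0$.
\begin{enumerate}
\item If $\kappa<N_H(\lambda,\xi)$ at $\zeta$, then $\zeta$ is joined to $\{\kappa<\rho_0\}$ by a connected subset of $\cL_\lambda$ on which $\kappa<N_H$.
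\item If $\kappa<\rho_1$ at $\zeta$, then $\zeta$ is joined to $\{\kappa<\rho_0\}$ by a connected subset of $\cL_\lambda$ on which $\kappa\le N+\gamma/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $E_1>0$ such that $K(E+E_1)\le K(E)+\gamma/2$ for $E_0\le E\le E_0+4a^3$, and let $\rho_1=K(E_0+E_1)$.

If $\lambda\xi>-3a^2\xi^2$, then $\xi(\xi+\lambda/A)>0$. So $N_H(\lambda,\cdot)$ satisfies \eqref{adm}, and so does the constant $\rho_1$. By Lemma \ref{lem:reduce} we may assume that $\zeta'=0$. The map $(\lambda,\xi,\eta)\mapsto(-\lambda,-\xi,-\bar\eta)$ preserves the problem, so we may also assume that $\lambda>p(\xi)$. Then \eqref{E} holds. We move $s$ with $q$ fixed, and we stop as soon as we are in the region $0<E<E_0$.

(1) At the starting point,
\begin{equation}\label{start}
0\le Aq+h(s)<\bar h(|s+q|).
\end{equation}
It suffices to move $s$ so that $E$ decreases and the second inequality in \eqref{start} is preserved.

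Suppose first that $s\ge2a$. Then $Aq\ge-4a^3$, so $q\ge-a$ and $s+q>0$. As $s$ increases, $h(s)$ decreases to $-\infty$ and $\bar h(s+q)$ does not decrease. This is the required path.

Suppose next that $s<2a$. If $q\ge0$, then \eqref{hbar} and $A>3a^2$ give $Aq+h(s)\ge\bar h(|s+q|)$, which contradicts \eqref{start}. So $q<0$. We move $s$ to $0$, where $E<E_0$. If $0\le s\le2a$, the inequality holds along the way because
$$
Aq+h(s)\le Aq+3a^2|q|+\bar h(|s+q|)<\bar h(|s+q|).
$$
If $s<0$, consider $g(\tau)=h(-\tau)-\bar h(\tau+|q|)$ for $\tau\ge0$. It is convex, by \eqref{hbar} and the formula $h(-\tau)=3a\tau^2+\tau^3$. We have $g<-Aq$ at $\tau=0$ and at $\tau=|s|$, and hence also in between.

(2) Now $Aq+h(s)<E_1$ at the starting point. If $s\ge2a$ we increase $s$, and $\kappa$ decreases. If $s<2a$ we first move $s$ to $0$, and again $\kappa$ decreases. On these paths $\kappa<\rho_1\le N+\gamma/2$.

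If we arrive at $s=0$ without having stopped, then $0\le Aq<E_1$. We then increase $s$ from $0$. For $s\ge0$ we have $h(s)\le\bar h(s+q)$, so $E\le E_0+\bar h(s+q)+E_1$, and thus $\kappa\le N+\gamma/2$. Since $h(s)\to-\infty$, we reach the region $0<E<E_0$.
\end{proof}

\subsection{Decay profiles}
Fix $\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\chi(\cdot-j)=1$. For $\mu>0$ and $w\in\cE$, put
$$
w_j=\chi(D_t/\mu-j)\,w .
$$
These multipliers are bounded on $\cB$, uniformly in $j$. So the $w_j$ are bounded in $\cE$, and $\cD(w_j)\supset\cD(w)$.

Let $M(\lambda,\xi)$ be positive, bounded and uniformly continuous. We say that $w$ has \emph{profile} $M$ if, for every $\varepsilon>0$ and every sufficiently small $\mu>0$, there is $C$ such that
\begin{equation}\label{profile}
|\widetilde w_j(t,k,y)|\le Ce^{-(M(\mu j,\xi)-\varepsilon)y}\qquad\text{for all }j\in\Z,\ t\in\R,\ k\in\R^{d-1},\ y\ge0 .
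\end{equation}
Since $w\in\cE$, the left side is also $O(\jap j^{-B}\jap k^{-B})$ for every $B$. Taking geometric means, we may insert the factor $\jap j^{-2}\jap k^{-d}$ in \eqref{profile} without changing the definition. In particular, $w$ has the constant profile $\rho$ if and only if $\rho(w)\ge\rho$.

\begin{lemma}\label{lem:product}
If $u$ has profile $N_H$, then $G$ has profile $N_H+\gamma$.
\end{lemma}

\begin{proof}
Let $v,w\in\cE$ both have profile $N_H$. Up to a constant factor,
$$
\widetilde{(vw)}_j(k,y)=\chi(D_t/\mu-j)\sum_{|j_1+j_2-j|\le3}\int\widetilde v_{j_1}(k_1,y)\,\widetilde w_{j_2}(k-k_1,y)\,dk_1 .
$$
We apply \eqref{profile} to both factors, with the summable weight inserted. By Lemma \ref{lem:subadd} and the uniform continuity of $N_H$, the product $vw$ has profile $N_H+\gamma$. In particular it has profile $N_H$. By induction, $u^l$ has profile $N_H+\gamma$ for every $l\ge2$.
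\end{proof}

\begin{lemma}\label{lem:improve}
Let $M$ and $M'$ be bounded and uniformly continuous, with $\rho_0\le M\le M'$, and suppose that $G$ has profile $M'$. Assume that, for every $\lambda$, each point of $\cL_\lambda$ with $\rho_0\le\kappa<M(\lambda,\xi)$ is joined to $\{\kappa<\rho_0\}$ by a connected subset of $\cL_\lambda$ on which $\kappa\le M'-\gamma/2$. Then $u$ has profile $M$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<\gamma/8$. Take $\mu$ so small that \eqref{profile} holds for $G$ and $M'$, and that $M$ and $M'$ change by less than $\varepsilon$ when $\lambda$ changes by at most $\mu$. Fix $j$. We apply the results of Section \ref{S:ext} to the equation $Lu_j+\partial G_j=0$.

\emph{Step 1. The domain of $\widehat G_j$.}
For $|\im k|<\delta/4$, the function $\widetilde G_j(t,k,y)$ is holomorphic in $k$ and is $O(e^{-\delta|y|/2})$. Let $k_0=(\xi_0,\zeta_0')$ be real, and let $0\le\kappa_0<M'(\mu j,\xi_0)-\varepsilon$. On a small real cube around $k_0$ we have $|\widetilde G_j|\le Ce^{-\kappa_1y}$ for $y\ge0$, with some $\kappa_1>\kappa_0$. We apply the two-constants theorem in each component of $k$ in turn. It gives $|\widetilde G_j|\le Ce^{-\kappa_2y}$ for $y\ge0$ in a complex neighborhood of $k_0$, with some $\kappa_2>\kappa_0$.

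Hence the integral $\widehat G_j=\int e^{-iy\eta}\widetilde G_j\,dy$ converges locally uniformly on an open set $\Omega\subset\C^d$ which contains
$$
\{(k,\eta):\ k\in\R^{d-1},\ 0\le\im\eta<M'(\mu j,\xi)-\varepsilon\}.
$$

\emph{Step 2. Every $\zeta=(k,\eta)$ with $k$ real and $0\le\im\eta<M(\mu j,\xi)-\varepsilon$ is regular for $u_j$.}
This is clear if $\im\eta<\rho_0$. It is also clear if $P(\zeta)$ lies outside the interval $I=[\mu(j-1),\mu(j+1)]$. Indeed, let $\chi_1\in C_c^\infty(\R)$ equal $1$ near $I$ and vanish near $P(\zeta)$. In \eqref{Phi} we may then replace the resolvent by the multiplier $\chi_1(D_t)/(D_t-P)$, which is holomorphic near $\zeta$.

In the remaining case, $\zeta\in\cL_\lambda$ with $\lambda\in I$ and $\rho_0\le\kappa<M(\lambda,\xi)$. On the connected set provided by the hypothesis,
$$
\kappa\le M'(\lambda,\xi)-\gamma/2<M'(\mu j,\xi)-\varepsilon .
$$
So this set lies in $\Omega$. It contains a regular point, and Lemma \ref{lem:leaf} shows that $\zeta$ is regular.

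\emph{Step 3.}
For each real $k$ we apply Lemma \ref{lem:decay} to $u_j$ and $G_j$, with $\rho=M(\mu j,\xi)-\varepsilon$. The constant is uniform in $j$ and $k$. We obtain \eqref{profile} for $u$ and $M$, with $2\varepsilon$ in place of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:in}]
The function $u$ has profile $N_{\rho_0}\equiv\rho_0$. Suppose that it has profile $N_H$. By Lemma \ref{lem:product}, $G$ has profile $M'=N_H+\gamma$. Let $M=N_{H+\gamma/2}$, so that $M\le M'-\gamma/2$. By Lemma \ref{lem:paths}(1) and Lemma \ref{lem:improve}, $u$ has profile $N_{H+\gamma/2}$. After finitely many steps, $u$ has profile $N$, and so $G$ has profile $N+\gamma$.

We now apply Lemma \ref{lem:improve} once more, with $M\equiv\rho_1$ and $M'=N+\gamma$, using Lemma \ref{lem:paths}(2). It gives $\rho(u)\ge\rho_1>\rho_0$, a contradiction.
\end{proof}

\section{Proof of main theorem}\label{S:proof}

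\begin{proof}[Proof of Theorem \ref{thm:sym}]
By Lemma \ref{lem:reg} we have $u\in\cE$, after decreasing $\delta$. Let $w=u_t$ if $\alpha=\beta>0$, and $w=u$ otherwise. Then $w$ solves \eqref{lin}. By Propositions \ref{prop:out} and \ref{prop:in} and by reflection, $\cD(w)$ contains the whole $y$-axis. Being convex and open, it is invariant under translations along this axis.

We claim that all points of $\Omega=T_{\cD(w)+\cD(u)}$ are regular for $w$. We have $\Omega=\{(k,\eta):k\in\Omega',\ \eta\in\C\}$, where $\Omega'\subset\C^{d-1}$ is a convex tube. Fix $\lambda\in\R$, and let $\mathcal Z$ be the zero set of the discriminant of the monic cubic $\eta\mapsto P(k,\eta)-\lambda$. It is a proper algebraic subset of $\C^{d-1}$, so $\Omega'\setminus\mathcal Z$ is connected.

Over $\Omega'\setminus\mathcal Z$ the leaf $\{P=\lambda\}$ is a covering space, on which $\partial_\eta P\ne0$. Each of its points is therefore joined within the leaf to a point with $k$ real. Such a point lies in $T_{\cD(w)}$. By Lemma \ref{lem:leaf}, all points of the leaf over $\Omega'\setminus\mathcal Z$ are regular. They are dense in the part of the leaf that lies in $\Omega$. By Lemma \ref{lem:leaf} again, all points of $\Omega$ with $\nabla P\ne0$ are regular. The remaining points lie in the set $\{3\xi^2+\alpha+\nu=3\eta^2+\beta+\nu=0\}$, which has codimension two and is therefore removable. This proves the claim.

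If $\rho_x(w)$ were finite, Corollary \ref{cor:decay} in the variable $x$ would now give $\rho_x(w)\ge\rho_x(w)+\delta/2$. So $\rho_x(w)=\infty$, and $(\Lambda,\Lambda,0)\in\cD(w)$ for every $\Lambda>0$. Lemma \ref{lem:carleman} gives $w\equiv0$.
\end{proof}

This also proves Theorem \ref{thm:main}. Corollary \ref{cor:breather} is the case $V=X_0/T$.

\begin{proof}[Proof of Corollary \ref{cor:mzk}]
(1) Suppose that \eqref{loc} holds for $t\ge0$. By \eqref{sub}, the solutions $v(t+l,X+Vl)$, $l=1,2,\dots$, are bounded in $H^1$. By the Aubin-Lions lemma and \eqref{loc}, a subsequence converges in $C_{loc}(\R;L^2)$. The limit is a solution which satisfies \eqref{loc} for all $t$ and has mass $\mathcal M[v]>0$. By Theorem \ref{thm:main} it is a solitary wave, with some profile $\phi$.

If $\sigma=-1$, multiplying the equation in \eqref{sol} by $\phi$ gives $\phi=0$. If $\sigma=1$, the Pohozaev identities give $\mathcal H[\phi]=0$, and then $\norm\phi_{L^2}\ge\norm\varphi_{L^2}$ by \cite{Wei}. Both conclusions are impossible.

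(2) We prove \eqref{loc} by the monotonicity argument of \cite{MM,CMPS}. We use the variables \eqref{cov}, in which $\alpha>0$. There is an open set of unit vectors $e\in(0,\infty)^2$ with $c_e=e\cdot(\alpha,\beta)>0$. For such an $e$, let
$$
\psi=\Psi\big(\varepsilon e\cdot z-R+\tfrac14\varepsilon c_e(t-t_0)\big),\qquad\Psi(s)=\frac{e^s}{1+e^s},
$$
and note that $|\Psi'''|\le\Psi'\le e^s$. For $\varepsilon>0$ small, Kato's identity gives
\begin{align*}
\frac d{dt}\int\psi u^2&=\int(\psi_t-\alpha\psi_x-\beta\psi_y+\psi_{xxx}+\psi_{yyy})u^2-3\int(\psi_xu_x^2+\psi_yu_y^2)+\frac{3\sigma}2\int u^4\,\partial\psi\\
&\le-c\varepsilon\int\Psi'(u^2+|\nabla u|^2)+3\varepsilon\int\Psi'u^4,
\end{align*}
where $c>0$ depends on $e$.

On a unit square $S$ we have $\int_Su^4\le C\norm u^2_{L^2(S)}\norm u^2_{H^1(S)}$. By precompactness, the squares outside a fixed ball are absorbed by the negative term. The others contribute at most $Ce^{-R+\varepsilon c_e(t-t_0)/4}$. Precompactness also gives $\int\psi u^2\to0$ as $t\to-\infty$. We integrate over $(-\infty,t_0]$, multiply by $e^R$ and let $R\to\infty$. The result is
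$$
\sup_{t_0\in\R}\int e^{\varepsilon e\cdot z}u^2(t_0)<\infty .
$$

By reflection the same holds for $-e$. Using two independent vectors $e$, we get $e^{\delta|z|}u\in L^\infty_tL^2$ for some $\delta>0$. Since $u^3\in L^\infty_tH^{7/8}$, interpolation gives $e^{\pm\varepsilon(x+y)}u^3\in L^\infty_tH^{3/4}$ for $\varepsilon$ small. The smoothing step in the proof of Lemma \ref{lem:reg} then gives $u\in L^\infty_tH^{3/2}$. Interpolating once more we obtain \eqref{loc}, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
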